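# ℤ₂ order and the excitation gap of paired Bose-Hubbard chains at finite interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard ring with nearest-neighbor pairing has a gapped $\mathbb Z_2$ phase at every value of the on-site repulsion, with no cutoff on occupation numbers. The proof covers two regimes. The first is strong repulsion, at any point of the region that maps to the topological Kitaev chain. The second contains weak repulsion and, for any fixed repulsion, all sufficiently large fillings. In both, the two lowest levels are exponentially close and have off-diagonal long-range order. We obtain the leading asymptotics of the gap and the condensate density, uniformly in the length of the ring. The gap tends to the Kitaev value in the first regime. In the second it tends to a Bogoliubov value that grows only as the square root of the filling.

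---

Hard-core bosons with nearest-neighbor pairing are exactly solvable in one dimension, but much less is known when the repulsion is finite. Does the gap-protected ground-state doublet survive in a long chain once all occupation numbers are allowed? Is strong repulsion needed at all? When is the gap that of a fermionic chain?

We answer these questions for a ring of $L$ sites with Hamiltonian

$$
\mathcal H=-\sum_j\big(w\,b_j^\dagger b_{j+1}+\Delta\,b_j^\dagger b_{j+1}^\dagger+\text{h.c.}\big)+\sum_j\Big(\frac U2n_j(n_j-1)-\mu n_j\Big),\tag{1}
$$

where $w,\Delta,U>0$. The parity $\Pi=(-1)^{\sum_jn_j}$ is conserved. Vishveshwara and Weld [1] kept two occupation numbers per site, which turns Eq. (1) into an XY chain and then into the Kitaev chain [2,3]. They thereby identified a gapped $\mathbb Z_2$ phase at strong coupling. Wang, You and Sun [4] mapped this phase numerically at finite $U$, with at most five bosons per site. Related work treats pairing without hopping [5] and driven dissipative lattices [6]. Rigorous stability theorems exist for small perturbations of classical models [7,8] and of free fermions [9], and for unbounded interactions around a unique product state [10,11]. They do not directly cover the regimes below, which combine unbounded couplings, two ground states, and an entangled limiting state.

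Put $J=w+\Delta$. For each of two regimes we define a large parameter $\kappa$, an energy $\gamma$ and a density $\rho$.

In the *Kitaev regime*, fix an integer $n_0\ge0$ and set $\tilde w=(n_0+1)w$ and $\tilde\Delta=(n_0+1)\Delta$. Fix also $\tilde\mu=\mu-Un_0$, with $|\tilde\mu|<2\tilde w$. Then

$$
\kappa=\frac UJ,\qquad \gamma=2\min_k\sqrt{(2\tilde w\cos k+\tilde\mu)^2+4\tilde\Delta^2\sin^2k},\qquad \rho=\frac{(n_0+1)\sqrt{w\Delta}}{2J}\Big(1-\frac{\tilde\mu^2}{4\tilde w^2}\Big)^{1/4}.\tag{2}
$$

In the *Bogoliubov regime*, fix $g_0>0$ and allow any $U,\mu$ with $g\equiv\mu+2J+U/2\ge g_0$. Then

$$
\kappa=\frac{\sqrt{Jg}}U,\qquad \gamma=\min\Big\{\sqrt{8\Delta g},\ \sqrt{8w(g+2J)}\Big\},\qquad \rho=\frac gU.\tag{3}
$$

Our main result is the following. *Fix $w,\Delta>0$, one of the two regimes, and $0<\eta<1/2$. There are constants $\kappa_0,\xi,L_0$ such that, for all $\kappa\ge\kappa_0$ and all $L\ge L_0$:*

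*(a) Each parity sector of Eq. (1) has a unique lowest state, and their energies differ by at most $\gamma e^{-L/\xi}$.*

*(b) In each sector, the gap above that state lies between $(1-\eta)\gamma$ and $(1+\eta)\gamma$.*

*(c) In both states, $|\langle b_i^\dagger b_j\rangle-\rho|\le\eta\rho$ whenever $i$ and $j$ are at least $\xi$ sites apart.*

The Kitaev regime establishes the phase of Ref. [1] without truncation. The Bogoliubov regime lies beyond any fixed truncation. It contains, for every $U>0$, all sufficiently large $\mu$. It also contains, for every $\mu>-2J$, all sufficiently small $U$. Statement (c) corrects the description of the phase in Ref. [1] as lacking off-diagonal long-range order. For the truncated model, this order is already implicit in the XY correlations of Barouch and McCoy [12].

The threshold $\mu=-2J$ is sharp. Take a ground state with nonnegative amplitudes in the number basis, and let $\hat b=L^{-1/2}\sum_jb_j$ and $x=\langle\hat b^\dagger\hat b\rangle$. The interaction contributes a nonpositive amount to $\langle\hat b^\dagger[\mathcal H,\hat b]\rangle\ge0$, so $0\le(\mu+2w)x+2\Delta\sqrt{x(x+1)}$. For $\mu<-2J$ this gives $x\le4\Delta^2/[(\mu+2w)^2-4\Delta^2]$, and there is no condensate at any $U$.

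Our proof rests on a variational criterion for a gapped doublet. We state it, apply it to both regimes, and then prove it. The criterion builds on Yarotsky's theory of relatively bounded perturbations [10]. From that work we take the use of large blocks, the Schwarz lemma, and the counting of resolvent steps needed to move an excitation across a block. Our version allows two vacua, needs only an energy inequality with an extensive error, and loses an arbitrarily small fraction of the gap.

Consider a ring on which each site has two orthonormal states $|\pm\rangle$ exchanged by its parity operator. Let $P_j^\pm$ project onto them, let $P_j^0=1-P_j^+-P_j^-$, and let $\Omega^\pm$ be the two uniform product states. A bond is a *defect* unless its sites are both $+$ or both $-$. Defects are counted by

$$
\mathcal N=\sum_jQ_j,\qquad Q_j=1-P_j^+P_{j+1}^+-P_j^-P_{j+1}^-.
$$

Let $H=\sum_j(h_j-e_j)$, where $h_j\ge0$ is parity-even and acts within distance $M$ of $j$, and $e_j=\langle\Omega^+|h_j|\Omega^+\rangle$. Translation invariance is not required. Inequalities and restrictions of operators are meant in the sense of quadratic forms.

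A *pinned arc* $I$ has its first $10M$ sites all fixed in $|+\rangle$ or all fixed in $|-\rangle$, and likewise its last $10M$ sites. Let $H_I$ be the sum of the terms supported in $I$, restricted to such states. The whole ring also counts as a pinned arc, with nothing fixed. We make two assumptions.

(i) There are parity-even bond operators $d_j\ge1$ that commute with every $P_i^a$, such that $e^{-t\sum d_j}$ has finite trace on every arc for $t>0$, and

$$
\|h_j\Omega^+\|\le M,\quad\langle\Omega^+|d_j|\Omega^+\rangle\le M,\quad h_j\le M\!\!\sum_{|i-j|\le M}\!\!d_i,\quad d_j\le M\!\!\sum_{|i-j|\le M}\!\!h_i.\tag{4}
$$

(ii) On every pinned arc,

$$
H_I\ge\mathcal N-\epsilon|I|.\tag{5}
$$

The criterion reads as follows. *There is an absolute constant $C_*$ such that, if $M\ge M_0(\eta)$, $\epsilon\le M^{-C_*}$ and $L\ge M^{C_*}$, then each parity sector has a unique lowest state with a gap of at least $2(1-\eta)$. The two lowest energies differ by at most $\exp(-L/M^{C_*})$. In both states, every bounded parity-even $O$ supported on two arcs of at most $M$ sites satisfies*

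$$
|\langle O\rangle-\langle\Omega^+|O|\Omega^+\rangle|\le\eta\|O\|.\tag{6}
$$

To apply the criterion, we set $J=1$ and write $2\mathcal H/\gamma=\sum_jh_j^0$ up to a constant, sharing on-site terms equally between bonds. We will take $h_j=W^\dagger h_j^0W$, where $W$ is a unitary circuit with gates of length about $\ell$. Then $M$ will grow polynomially in $\ell$ while $\epsilon$ decays exponentially. Constants $C,c>0$ below are independent of $\ell$, $\kappa$, $L$ and $g\ge g_0$.

We begin with the local structure in the Kitaev regime. Up to a constant, the on-site energy is $V_j-\tilde\mu n_j$, where $V_j=\frac U2(n_j-n_0)(n_j-n_0-1)\ge0$. Take $|+\rangle=(|n_0\rangle+|n_0+1\rangle)/\sqrt2$, $u_j=1+V_j$ and $d_j=u_j+u_{j+1}$. All other terms of $\mathcal H$ grow at most linearly in the occupations. For a suitable additive constant in $h_j^0$ and large $\kappa$, therefore,

$$
c\,d_j\le h_j^0\le C\,d_j.\tag{7}
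$$

As $\kappa\to\infty$, states of bounded energy are confined to the two levels $n_0$ and $n_0+1$. On these levels introduce the Majorana operators $\alpha_j=(\prod_{l<j}\sigma_l^z)\sigma_j^x$ and $\alpha'_{j+1}=(\prod_{l<j}\sigma_l^z)\sigma_j^y$. The XY chain of Ref. [1] becomes

$$
\mathcal H_\infty=-\frac i2\sum_j\alpha_j\big[(\tilde w+\tilde\Delta)\alpha'_j-\tilde\mu\,\alpha'_{j+1}+(\tilde w-\tilde\Delta)\alpha'_{j+2}\big],\tag{8}
$$

with periodic or antiperiodic boundary conditions according to parity. The coupling matrix has symbol

$$
t(k)=e^{ik}(2\tilde w\cos k-\tilde\mu-2i\tilde\Delta\sin k).
$$

For $|\tilde\mu|<2\tilde w$ it has no zeros and winding number zero. Hence $t=e^G|t|$, where $G$ is real and antisymmetric with exponentially decaying entries, and $\min|t|=\gamma/2$.

In the Bogoliubov regime we instead complete squares. With $\bar n=g/U$ and $|A|^2=A^\dagger A$, Eq. (1) equals, up to a constant,

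$$
\sum_j\Big[\frac U2(n_j-\bar n)^2+w|b_j-b_{j+1}|^2+\Delta|b_j-b_{j+1}^\dagger|^2\Big].\tag{9}
$$

Extend each site to a rotor with $n\in\mathbb Z$, setting $b=e^{-i\theta}\sqrt{n_+}$ with $n_+=\max(n,0)$. Equation (9) conserves each projector onto $n_j<0$. We will check below that the two lowest states are physical.

Define $q=\sqrt\kappa\,\theta$ and $p=(n-\bar n)/\sqrt\kappa$. After shifting $n$ by the even integer nearest $\bar n$, we have $p=-i\partial_q+O(\kappa^{-1/2})$, and parity acts as $\theta\to\theta+\pi$. Exactly,

$$
g^{-1/4}b=e^{-i\theta}\big[\sqrt\kappa+F(p)\big],\qquad g^{-1/4}b^\dagger=e^{i\theta}\big[\sqrt\kappa+F(p+\kappa^{-1/2})\big],
$$

where $F(p)=\sqrt\kappa\,[(1+p/\sqrt{\kappa g})_+^{1/2}-1]$. For all real $p$,

$$
|F(p)|\le\frac{|p|}{\sqrt g},\qquad\Big|F(p)-\frac p{2\sqrt g}\Big|\le\frac{p^2}{2g\sqrt\kappa}.\tag{10}
$$

Let $h_j^0$ be $2/\gamma$ times the bond term of Eq. (9), plus 1. The ratio $\gamma/\sqrt g$ is bounded above and below. The first bound in Eq. (10) then shows that $h_j^0$ lies between constant multiples of

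$$
1+p_j^2+p_{j+1}^2+\kappa(1-\cos\theta_j\cos\theta_{j+1}).
$$

Let $|+\rangle$ be the normalized Gaussian $e^{-\kappa\theta^2/2}$, cut off smoothly inside $|\theta|<1$. Define

$$
u_j=1+p_j^2+\kappa\sin^2\theta_j,\qquad d_j=\sum_{i=j,j+1}\ \sum_{a=\pm,0}P_i^au_iP_i^a+\kappa\,\mathbb 1[\cos\theta_j\cos\theta_{j+1}<0].
$$

This $d_j$ commutes with every $P_i^a$. Since $\|u|\pm\rangle\|\le C$, the operator $\sum_aP^auP^a$ differs from $u$ by a uniformly bounded operator. Thus Eq. (7) holds in this regime too.

As $\kappa\to\infty$, states of bounded energy concentrate in two wells, where all $\theta_j$ are near $0$ or all are near $\pi$. By Eq. (10), the limiting Hamiltonian in either well is, up to a constant,

$$
\frac{\mathcal H_\infty}{\sqrt g}=\tfrac12\big(p\cdot\mathsf Ap+q\cdot\mathsf Bq\big),\qquad\mathsf A_k=1+\frac{1-\cos k}g,\qquad\mathsf B_k=4w(1-\cos k)+4\Delta(1+\cos k).\tag{11}
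$$

Its frequencies are $\omega_k=\sqrt{g\mathsf A_k\mathsf B_k}$. Because $\log\omega_k$ is concave in $\cos k$, the minimum is at $k=0$ or $\pi$, and it equals the $\gamma$ of Eq. (3). Here we put $G=\frac14\log(\mathsf A/\mathsf B)$. This matrix is real and symmetric, and its entries decay exponentially, uniformly in $g\ge g_0$.

We now approximate $e^G$ by a circuit, using the decomposition of Osborne and of Haah, Hastings, Kothari and Low [13]. Divide the ring into cells of any lengths between $\ell$ and $2\ell$. Obtain $G_1$ from the infinite-chain matrix $G$ by deleting entries that cross a cell boundary. Obtain $G_3$ by deleting entries that cross a cell midpoint, and $G_2$ by deleting both kinds. Then

$$
S\equiv e^{G_1}e^{-G_2}e^{G_3}\quad\text{satisfies}\quad\|S-e^G\|\le\delta\equiv Ce^{-c\ell}.\tag{12}
$$

To see this, note that each site $l$ is at least $\ell/5$ from all boundaries or from all midpoints. Near $l$ we have $G_1=G$ and $G_2=G_3$ in the first case, and $G_3=G$ and $G_1=G_2$ in the second. For small $a>0$, all these matrices are uniformly bounded in the norms $\|y\|_a=\sum_je^{a|j-l|}|y_j|$ and $\|y\|_{2a}$. The difference of two that agree near $l$ has norm at most $Ce^{-a\ell/5}$ from $\|\cdot\|_{2a}$ to $\|\cdot\|_a$. Duhamel's formula gives $|(S-e^G)_{jl}|\le Ce^{-a\ell/5}e^{-a|j-l|}$, which implies Eq. (12).

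Each diagonal block $G'$ of $G_1$, $-G_2$ or $G_3$ defines a gate, and $W$ is the product of the three layers of gates. In the Kitaev regime the gate is $\exp(\frac14\sum G'_{jl}\alpha_j\alpha_l)$ when all its sites are in the two-level space, and the identity otherwise. In the Bogoliubov regime it is the unitary change of variables given by the time-one flow of

$$
\dot\theta_j=\tfrac12\sum_lG'_{jl}\sin2\theta_l.
$$

All gates are parity-even. In the limit $\kappa\to\infty$, the circuit acts as $\alpha\to S\alpha$ in the first case, and as $q\to Sq$, $p\to(S^T)^{-1}p$ in the second.

If $S$ were exactly $e^G$, Eq. (8) would become $f^\dagger|t|f$ up to a constant, with $f_j=(\alpha_j-i\alpha'_j)/2$. Here $f_j^\dagger f_j=(1-\sigma_{j-1}^x\sigma_j^x)/2=Q_{j-1}$. Similarly, Eq. (11) would become $\sum_k\omega_ka_k^\dagger a_k$, with $a_j=(q_j+ip_j)/\sqrt2$ and $\mathcal N\le2\sum_ja_j^\dagger a_j$. In units of $\gamma$, the error from Eq. (12) is bounded by $C\delta L$ in the first case and by $C\delta\sum_j(a_j^\dagger a_j+1)$ in the second. Since $\mathcal N\le L$, both limiting rings obey

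$$
H\ge\mathcal N-C\delta L.\tag{13}
$$

Next we verify assumption (i), at fixed $\ell$ and large $\kappa$. In the Kitaev regime, $W$ commutes with every $V_j$ and $W\Omega^+$ lies in the two-level space, so Eq. (7) suffices.

In the Bogoliubov regime, consider for an arc $I$ the operator

$$
\mathcal D_I=1+\sum_{j\in I}p_j^2+\kappa\operatorname{dist}\big(\theta_I,\{(0,\dots,0),(\pi,\dots,\pi)\}\big)^2.
$$

It agrees with the sum of the $d_j$ in $I$ up to a factor $C|I|$ in either direction. If $I$ is a union of gate intervals of one layer, that layer changes $\mathcal D_I$ by at most a constant factor. Indeed, its flow fixes both wells and is bi-Lipschitz with constant $e^{\|G\|}$, while the contribution from the gradient of its Jacobian vanishes as $\kappa\to\infty$. Passing through the three layers, and enlarging $I$ each time, gives the last two bounds in Eq. (4) with $M$ polynomial in $\ell$.

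Within any fixed light cone, the wavefunction $W\Omega^+$ converges in the variables $q$ to a Gaussian, with all derivatives and with Gaussian tails. The limiting covariance and its inverse are bounded independently of $\ell$. Equation (10) then gives $\|h_j\Omega^+\|\le C$, and in particular $e_j\le C$. The remaining conditions on $d_j$ are immediate in both regimes.

For assumption (ii), we must transfer Eq. (13) to finite $\kappa$ uniformly in $L$. For a window of $L_1=\lceil\ell/\delta\rceil$ consecutive sites, define

$$
\mathcal F=\sum(h_j^0-e_j)-\sum WQ_jW^\dagger+C(u_{\rm first}+u_{\rm last}),
$$

where the sums include the terms supported in the window. In the limiting model, the last term dominates the bond that would close the window into a ring. Closing it, and readjusting the cells at the seam, alters only $O(\ell)$ other terms, all bounded. Equation (13) therefore gives $\mathcal F\ge-C\delta L_1$ in the limit.

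The same bound, with a larger $C$, holds for large finite $\kappa$. Otherwise there would be violating states along a sequence $\kappa\to\infty$. Only finitely many cell patterns are relevant to a window, so we may fix one, and we may assume that $1/g$ converges. By Eq. (7), each $\langle d_j\rangle$ stays bounded. In the Kitaev regime the states then have a limit point in the two-level space, and dropping $V_j\ge0$ gives a contradiction.

In the Bogoliubov regime, the weight outside the two wells tends to zero. The rescaled wavefunctions have bounded $\langle p^2+q^2\rangle$, so a subsequence converges in $L^2$ by Rellich's theorem. The operators squared in Eq. (9), and their adjoints, converge on smooth test functions by Eq. (10). The energy is therefore lower semicontinuous. The bounded operators $WQ_jW^\dagger$ converge strongly, and we again reach a contradiction.

Now sum $\mathcal F$ over all windows of a ring with $L\ge2L_1$ and divide by $L_1-1$. This gives

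$$
H\ge\mathcal N-C\delta L-\frac C{L_1}\sum_jW^\dagger u_jW.
$$

In a state with $\langle H\rangle\le L$, the last sum has expectation at most $CL$. In any other state Eq. (13) is trivial. Thus Eq. (13) holds at finite $\kappa$ for all long rings and all cell patterns.

Given a pinned arc, trim it to whole cells and join an even number of copies into a long ring. If its ends are pinned oppositely, apply parity to every second copy. Terms that straddle a joint lie in a uniformly pinned stretch and have zero expectation. Evaluating Eq. (13) in a product of copies of any state gives Eq. (5) with $\epsilon=C\delta$.

For large $\ell$ we have $\epsilon\le M^{-C_*}$, and the criterion applies. The two lowest states are translation invariant by uniqueness. Comparison with $W(\Omega^+\pm\Omega^-)$ then gives $\langle d_j\rangle\le C$ in the original variables. In the Bogoliubov regime this implies $\langle(n_j-\bar n)^2\rangle\le C\kappa<\bar n^2$. Both states are eigenstates of the projectors onto $n_j<0$, so both are physical. This proves (a) and the lower bound in (b).

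For (c) we use Eq. (6), whose tolerance can be taken as small as we wish. In the Bogoliubov regime, $\|(b_j/\sqrt{\bar n}-e^{-i\theta_j})\psi\|\le C\kappa^{-1/2}$ in either lowest state $\psi$. The expectation of $e^{i(\theta_i-\theta_j)}$ in $W\Omega^+$ tends to 1 uniformly in $i$ and $j$. Hence $\rho=\bar n$.

In the Kitaev regime, $\langle V_j\rangle\le C$ gives $\langle b_i^\dagger b_j\rangle=(n_0+1)\langle\sigma_i^+\sigma_j^-\rangle+O(\kappa^{-1/2})$ for $i\neq j$. The state $W\Omega^+$ is real, so in it $\langle\sigma_i^+\sigma_j^-\rangle=\frac14\langle\sigma_i^x\rangle\langle\sigma_j^x\rangle$ beyond distance $C\ell$. The cancellations behind Eq. (12), combined with the Lieb-Robinson bound [14], show that $W\Omega^+$ converges locally as $\ell\to\infty$, uniformly in position. The limit is obtained from $\Omega^+$ with the uncut generator. It is translation invariant and clustering, and it agrees with the XY ground state on even operators. Its $\langle\sigma^x\rangle^2$ therefore equals the known limit [12]

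$$
\lim_{r\to\infty}\langle\sigma_0^x\sigma_r^x\rangle=\frac{2\sqrt{w\Delta}}{w+\Delta}\Big(1-\frac{\tilde\mu^2}{4\tilde w^2}\Big)^{1/4},
$$

which gives the $\rho$ of Eq. (2).

The upper bound in (b) is variational. For any local even $O$, the sector gap is at most

$$
\frac{\langle O^\dagger[\mathcal H,O]\rangle}{\langle O^\dagger O\rangle-|\langle O\rangle|^2}.\tag{14}
$$

In the Kitaev regime, let $O$ act within the two-level space, so that it commutes with the $V_j$. By the local convergence just shown, Eq. (14) approaches its value in the infinite XY chain. That value is arbitrarily close to $\gamma$ when $O$ approximates the creation of two wave packets at the band minimum.

In the Bogoliubov regime, take $O=\sum_jy_jp_j$ with $y$ real and finitely supported. The numerator is

$$
\frac1{2\kappa}\sum_j\Big[w(y_j-y_{j+1})^2\langle b_j^\dagger b_{j+1}+\text{h.c.}\rangle+\Delta(y_j+y_{j+1})^2\langle b_jb_{j+1}+\text{h.c.}\rangle\Big]\le\frac{\sqrt g}2\,(1+o(1))\,y\cdot\mathsf By.
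$$

Clipping $O$ to a bounded interval can only lower its variance. By Eq. (6), the denominator is then at least $\frac12y\cdot\sqrt{\mathsf B/\mathsf A}\,y$, up to an arbitrarily small error. A long wave packet at the minimum of $\omega_k$ brings the bound arbitrarily close to $\gamma$. In both regimes we choose $O$ first, then the tolerance in Eq. (6), then $\ell$, and finally $\kappa_0$ and $L_0$.

It remains to prove the criterion. From here on, $C$ denotes absolute constants. Our first step is to separate from $H$ the terms that create defects out of a vacuum.

For an interval $Y$, let $\mathcal V_Y$ be the space of states whose first and last sites not in $|+\rangle$ are the ends of $Y$. Decompose $(h_j-e_j)\Omega^+=\sum_Yv_{j,Y}$ with $v_{j,Y}\in\mathcal V_Y$, and put $v_Y=\sum_jv_{j,Y}$. On the interval $\bar Y$, which is $Y$ enlarged by one site at each end, define

$$
\phi(v)=|v\rangle\langle\Omega^+|+\Pi|v\rangle\langle\Omega^+|\Pi+\text{h.c.}
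$$

Then $H=K+\Phi$, where

$$
K=\sum_jK_j,\qquad K_j=h_j-e_j-\sum_Y\phi(v_{j,Y}),\qquad\Phi=\sum_Y\phi(v_Y).
$$

Every term acts on at most $R=2M+3$ sites. Each $K_j$ annihilates all states with no defect among its $R$ sites, and $\|K_j-h_j\|\le CM^3$.

Let $D=\sum_jd_jQ_j$, and let $\hat Q_j$ project onto states with a defect within $3M$ of $j$. Then $\hat Q_jK_i\hat Q_j=K_i$ for $|i-j|\le M$. Multiply the last two inequalities of Eq. (4) by $\hat Q_j$ on both sides and sum over $j$. Using $d_j(1-Q_j)\le M$, $\sum_j\hat Q_j\le CM\mathcal N$ and $\mathcal N\le D$, we find on every pinned arc that

$$
K\le M^CD,\qquad D\le M(2M+1)K+M^C\mathcal N.\tag{15}
$$

Assumption (ii) forces $\Phi$ to be small. Let $I$ consist of $Y$ and $10M$ sites pinned to $|+\rangle$ on each side. The form $H_I+\epsilon|I|$ is nonnegative and equals $\epsilon|I|$ on $\Omega^+$. For $\psi\in\mathcal V_Y$, the Cauchy-Schwarz inequality gives

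$$
|\langle\psi|v_Y\rangle|^2=|\langle\psi|H_I|\Omega^+\rangle|^2\le\epsilon|I|\,\langle\psi|(H_I+\epsilon|I|)|\psi\rangle\le\epsilon M^C\langle\psi|D|\psi\rangle.
$$

The last step uses Eq. (15), the bound $\|\Phi\|\le M^C$ on this arc, and $D\ge1$ on $\mathcal V_Y$. Since $D$ preserves $\mathcal V_Y$, we get $\|D^{-1/2}v_Y\|^2\le\epsilon M^C$. Hence $\pm\phi(v_Y)\le\sqrt\epsilon M^C(D_{\bar Y}+1)$, where $D_{\bar Y}$ contains the bonds in $\bar Y$. Summing over $Y$,

$$
\pm\Phi\le\epsilon'(D+|I|),\qquad\epsilon'=\sqrt\epsilon\,M^C.\tag{16}
$$

Equations (5) and (16) give $\mathcal N\le K+\epsilon'D+2\epsilon'|I|$. Inserting this in Eq. (15), and taking $C_*$ large, we obtain

$$
\Lambda^{-1}D-2\epsilon'|I|\le K\le\Lambda D,\qquad\Lambda=M^C.\tag{17}
$$

Our second step is to expand $e^{-\tau H}$, for a large time $\tau$ that depends only on $\eta$. Take $M_0\ge e^{20\tau}$. Put $r=1+1/(2\Lambda^2)$, let $s$ be the least integer with $r^s\ge e^{20\tau}$, and put $m=4Rs\le M^C$. Divide the ring into *boxes* of between $m$ and $2m$ sites.

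Give each box one of the labels $+$, $-$ or "free". Restrict $H$ to states in which each box labeled $\pm$ is in $\Omega^\pm$, exponentiate the restriction, and extend the result by zero. Define a fourth label by linearity as $0=\text{free}-(+)-(-)$. Then $e^{-\tau H}$ is the sum of these operators over all labelings by $+$, $-$ and $0$.

Call a box *good* if it and both its neighbors are labeled $+$, or all three are labeled $-$. Otherwise call it *bad*. Each maximal run of bad boxes is a pinned arc. The operator for a labeling factorizes into projectors on the good boxes and one operator $T$ for each run. We claim that, for a run of $N$ boxes,

$$
\|T\|\le\lambda^Ne^{-(1-\eta)\nu\tau},\qquad\lambda=25e^{-\eta\tau/10}.\tag{18}
$$

Here $\nu=1$ if the ends of the run are pinned oppositely, and $\nu=2$ otherwise.

To prove Eq. (18), replace $H_I$ by

$$
H(z)=\Lambda D-z(\Lambda D-K)+z^s\Phi,
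$$

so that $H(1)=H_I$. For $|z|\le r$ and $C_*$ large, Eqs. (16) and (17) bound the modulus of the form $H(z)-\Lambda D$ by $(\Lambda-\frac1{4\Lambda})D+N/\tau$. Every restriction of $H(z)$ defined by the $P_j^a$ is therefore a holomorphic sectorial family [15], and its semigroup at time $\tau$ has norm at most $e^N$. Thus $T(z)$ is holomorphic and $\|T(z)\|\le(3e)^N$. The same holds for $T'(z)$, defined like $T(z)$ with the further restriction $\mathcal N>N/10$.

We show that $T(z)-T'(z)$ vanishes to order at least $sN/10$. Write each semigroup as a contour integral and expand its resolvent around $\Lambda D$. Insert the projectors $P_j^a$, which commute with $D$. Each term is then a history of site labels, in which a step made by $K_j$ costs one power of $z$ and a step made by $\phi(v_Y)$ costs $s$ powers. The subtractions remove exactly those histories in which some box labeled $0$ stays in $\Omega^+$ throughout, or in $\Omega^-$ throughout.

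No single step can flip a whole box. In a surviving history, every bad box is therefore within one box of a bond that is a defect at some stage. Choose a maximal set of such bonds with mutual distances greater than $m$. Every bad box is within two boxes of a chosen bond, so at least $N/5$ bonds are chosen. Their neighborhoods of radius $m/2$ are disjoint.

Suppose one of these neighborhoods has no defect at some stage. Consider the distance from its center to the nearest defect, capped at $m/2-2R=(2s-2)R$. During the history this quantity takes both its maximal value and the value zero. Only steps supported in the neighborhood can change it. A step made by $K_j$ changes it by at most $R$, because $K_j$ needs a defect in its support both before and after acting. The neighborhood thus accounts for at least $s$ powers of $z$.

In a history of order less than $sN/10$, it follows that more than $N/10$ neighborhoods contain a defect at every stage. Such a history contributes equally to $T$ and $T'$. The Schwarz lemma now gives

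$$
\|T(1)-T'(1)\|\le2(3e)^Nr^{-sN/10}\le2(3e)^Ne^{-2\tau N}.
$$

Any configuration of the run that has a defect has at least $\nu$ defects. Equation (5) therefore gives $\|T'(1)\|\le(3e)^Ne^{-\tau\max(\nu,N/10)}$. Adding the two bounds proves Eq. (18).

Our last step is to sum the expansion for $Z_\pm=\operatorname{Tr}[\frac12(1\pm\Pi)e^{-\beta H}]$, where $\beta/\tau$ is a large integer. Each term labels the plaquettes of a space-time torus, with one column per box and one row per time step. Give each plaquette labeled $\pm$ that sign, and average over both signs on plaquettes labeled $0$. Call an edge a *wall* if the signs on its two sides differ, reversing this rule where $\Pi$ is inserted. Walls form closed curves. Since $\langle+|-\rangle=0$, every wall in a nonzero term borders a bad plaquette.

A *polymer* $X$ is a connected set of $|X|$ bad plaquettes, with contact at corners included, together with its walls and its labels $0$. Conjugate each negative plaquette by the parity of its box. Good plaquettes become projectors onto $\Omega^+$, and walls between rows become parity operators. By symmetry, each $T$ now depends only on the walls and the labels $0$ in its run. Every term therefore factorizes into polymer weights $\zeta(X)$.

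The walls of a polymer cross all rows equally often modulo 2, and likewise all columns. Call the polymer a *kink* if the row count is odd, and a *flip* if the column count is odd. Each wall pattern comes from two sign assignments. Hence $Z_\pm$ is the sum of $\prod\zeta(X)$ over families of non-touching polymers with an even number of kinks, with an extra factor $\pm1$ for each flip. By Eq. (18),

$$
|\zeta(X)|\le(2\lambda)^{|X|}\times\begin{cases}e^{-(1-\eta)\beta}&\text{for a kink,}\\ e^{-2(1-\eta)\tau\,\mathrm{rows}(X)}&\text{otherwise,}\end{cases}\tag{19}
$$

where $\mathrm{rows}(X)$ is the number of rows that $X$ meets. If $X$ misses a row, its weight is a matrix element and operator norms suffice. If it meets every row, we estimate one row in trace norm, which is finite by (i) and Eqs. (16) and (17). This costs a factor independent of $\beta$, which $2^{|X|}$ absorbs for large $\beta$.

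We use the Kotecký-Preiss theorem [16] in the following form. Suppose that $\Theta\ge0$ and that, for every $X$,

$$
\sum_{X'\text{ touching }X}|\zeta(X')|e^{|X'|+\Theta(X')}\le|X|.
$$

Then the logarithm of the partition function is a sum over clusters of polymers. Moreover, the absolute weights of the clusters touching $X$, each multiplied by $e^{\sum\Theta}$, sum to at most $|X|$. In particular, forbidding all polymers that touch $X$ changes the partition function by a factor of modulus at most $e^{|X|}$.

At most $C^N$ polymers of size $N$ contain a given plaquette. For large $\tau$, the theorem therefore applies to the kink-free gas with $\Theta(X)=|X|+2(1-\eta)\tau\,\mathrm{rows}(X)$. Clusters that miss a row coincide with clusters on the infinite cylinder. Clusters spanning at least $\beta/\tau$ rows are suppressed by $e^{-2(1-\eta)\beta}$. So are families containing kinks, because they contain at least two. At fixed $L$, we conclude that

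$$
Z_\pm=e^{-\beta E_\pm}\big[1+O(\beta e^{-2(1-\eta)\beta})\big],\tag{20}
$$

where $-\tau E_\pm$ is the sum of cluster weights on the cylinder modulo time translations. Each sector thus has a unique lowest state and a gap of at least $2(1-\eta)$.

The sums for $E_+$ and $E_-$ differ only through flips. A flip meets all $N_{\rm box}\ge L/2m$ columns, so

$$
|E_+-E_-|\le\frac2\tau N_{\rm box}e^{-N_{\rm box}}\le e^{-L/4m}.
$$

Finally, for a box $B$ let $\Sigma_B=\prod_{j\in B}P_j^+-\prod_{j\in B}P_j^-$, and insert $\Sigma_B\Sigma_{B'}$ in the trace. The polymer weights still obey Eq. (19). A weight changes only if the polymer contains an insertion or has an odd number of walls between the two insertions. Such a polymer lies within distance $|X|$ of an insertion. Interpolating linearly between the two sets of weights bounds the change in $\log Z_\pm$ by $\sum_{N\ge1}CN^2(C\lambda)^N$ as $\beta\to\infty$. Hence $\langle\Sigma_B\Sigma_{B'}\rangle\ge1-C\lambda$ for all $B$ and $B'$.

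The operator $O$ in Eq. (6) meets at most four boxes. These and one further box are all in $\Omega^+$ or all in $\Omega^-$ with probability at least $1-C\lambda$. The restriction of $O$ to that subspace is the number $\langle\Omega^+|O|\Omega^+\rangle$. The error in Eq. (6) is therefore at most $C\sqrt\lambda\,\|O\|$, which is below $\eta\|O\|$ for large $\tau$. This completes the proof of the criterion and of the main result.

These results bear on the spectroscopy proposed in Ref. [1]. Lattice modulation and Bragg scattering conserve parity, so the relevant gap is the one in (b). At $\mu=Un_0$, the Kitaev formula gives $4(n_0+1)\min(w,\Delta)$, and we have shown that this is asymptotically exact as $U\to\infty$ at fixed $n_0$. At fixed $U$, however large, the gap instead behaves as $\sqrt{8Un_0\min(w,\Delta)}$ when $n_0\to\infty$. Small $w/U$ and $\Delta/U$ alone therefore do not guarantee a Kitaev spectrum; the filling matters as well. In both regimes, (c) implies an extensive zero-momentum peak in the momentum distribution of a single chain.

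In summary, the paired Bose-Hubbard ring has a gapped ground-state doublet with off-diagonal long-range order at every repulsion $U>0$, for suitable chemical potentials. Its gap and condensate density approach Eq. (2) at strong coupling, and Eq. (3) at weak coupling or large filling. Our threshold $\kappa_0$ is not explicit, and it is not uniform as $w\Delta\to0$ or near the Ising transitions. Natural next problems are to control those limits, to connect the two regimes through intermediate coupling, and to treat the end states of open chains.

---

[1] S. Vishveshwara and D. M. Weld, Phys. Rev. A **103**, L051301 (2021); arXiv:2012.02380.

[2] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[3] A. Y. Kitaev, Phys.-Usp. **44**, 131 (2001).

[4] Y.-N. Wang, W.-L. You, and G. Sun, arXiv:2206.11827.

[5] B. Villalonga Correa, A. Kurcz, and J. J. García-Ripoll, arXiv:1304.7196.

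[6] V. Savona, arXiv:1705.02865; R. Rota, F. Minganti, C. Ciuti, and V. Savona, arXiv:1809.10138.

[7] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992).

[8] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

[9] M. B. Hastings, arXiv:1706.02270; W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[10] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); arXiv:math-ph/0412040.

[11] S. Del Vecchio, J. Fröhlich, A. Pizzo, and S. Rossi, arXiv:1908.07450.

[12] E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).

[13] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006); J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

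[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chaps. VI, VII and IX.

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
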